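\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Poi}{\operatorname{Poi}}
\newcommand{\tI}{\widetilde I}
\newcommand{\tJ}{\widetilde J}
\newcommand{\e}{\varepsilon}
\newcommand{\step}[2]{\medskip\noindent{\sc Step #1: {\bf #2}}.}

\begin{document}

\title[Rank-based gossip on arbitrary networks]{Rank-based gossip and\\ fast spreading on arbitrary networks}
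\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the anti-entropy protocol proposed by Demers et al.\ in 1987. In every round, each of $n$ sites calls its $i$-th nearest neighbor with probability proportional to $i^{-a}$, and the two exchange what they know. Earlier polylogarithmic bounds for such calls require regular volume growth. We prove that no assumption on the geometry is needed: for $1<a<2$, every rumor reaches every site within polylogarithmically many rounds, in every finite metric space. The worst-case delay is $\exp(\Theta(\sqrt{\log n}))$ for $a=2$ and of order $n^{a-2}$ for $a>2$. Over all finite subsets of $\R^d$ we determine it more precisely: it is $(\log n)^{1/\log_2(2/a)+o(1)}$ for $1<a<2$, and $\exp((2+o(1))\sqrt{\log 2\,\log n})$ for $a=2$. The proofs replace volume growth by a packing argument in the random metric generated by the calls.
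\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and statement of main results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Spatial gossip -- metric and rank-based calls}
Gossip protocols spread information through a network without coordination. Let $X$ be a set of $n\geq 2$ sites. In each round, every site $x$ independently calls a site $y$ with probability $p(x,y)$, and the two exchange everything they knew at the start of the round. This is \emph{push--pull gossip}, or \emph{anti-entropy}. We write $I_t(x)$ for the set of sites which know, after $t$ rounds, a rumor started at $x$. Our main object is the \emph{delay}
\begin{equation}\label{e:delay}
\D:=\max_{x,y\in X}\E\,\tau(x,y),\qquad \tau(x,y):=\min\{t : y\in I_t(x)\}.
\end{equation}
Uniform calls give a logarithmic delay, but they overload the long links of the network. One therefore biases the calls towards nearby sites, and asks how strong the bias can be before the delay deteriorates. There are two natural ways to measure nearness.

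\medskip\noindent
{\bf Metric calls}. Here $X$ is spread uniformly in $\R^d$ and $p(x,y)\asymp|x-y|^{-ad}$. For sites on a line, Demers et al.\ \cite{Dem} predicted a polylogarithmic delay for $a<2$ and a polynomial one for $a>2$. Kempe, Kleinberg and Demers \cite{KKD} proved, for point sets of uniform density and $1<a<2$, that the delay is polylogarithmic in the distance travelled. The precise exponent on the lattice is
\begin{equation}\label{e:Delta}
\Delta=\Delta(a):=\frac{1}{\log_2(2/a)},\qquad 1<a<2.
\end{equation}
It was identified by Biskup \cite{Bis1,Bis2} for long-range percolation, and by Chatterjee and Dey \cite{CD} for long-range first-passage percolation, the continuous-time form of the model. At $a=2$, the logarithm of the passage time is of order $\sqrt{\log n}$ \cite{CD}, with a constant predicted by Hallatschek and Fisher \cite{HF}. Recent work adds random vertex weights to a homogeneous geometry, see \cite{CDK,Kau}. In all of these results, the number of sites in a ball is essentially determined by its radius.

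\medskip\noindent
{\bf Rank-based calls}. Actual networks have clusters, gaps and no definite dimension. For this reason Demers et al.\ \cite[Section 3]{Dem} proposed to replace the distance by the number of closer sites. Each site $x$ lists the other sites in order of distance, with ties broken arbitrarily. If $\rk_x(y)\in\{1,\dots,n-1\}$ is the position of $y$ in this list, then
\begin{equation}\label{e:rank}
p(x,y)=\frac1Z\,\rk_x(y)^{-a},\qquad Z=\sum_{i=1}^{n-1}i^{-a},\qquad a>1.
\end{equation}
One may also average \eqref{e:rank} over equidistant sites, as in \cite{Dem}; all our results hold for both versions. Rules of this kind are called \emph{topological} in the study of animal groups \cite{Bal}, and they are known to support greedy routing in non-uniform populations \cite{LN}.

The rule \eqref{e:rank} was meant to adapt to any network, and it performed well in the simulations of \cite{Dem}. The authors also found topologies which defeat some of their epidemic algorithms. They closed by asking for algorithms that work well on all topologies, or else for a description of the pathological ones. To our knowledge, the convergence time of \eqref{e:rank} on a general network has remained open. The general theory bounds the spreading time by $\log n$ divided by the conductance \cite{MS,CGLP}. For $1<a<2$ the conductance is of order $n^{1-a}$ already on a line, so this approach cannot give less than $n^{a-1}$ rounds. Protocols which avoid the dependence on conductance exist \cite{CHKM}, but they choose their calls adaptively.

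\subsection{Arbitrary networks -- there are no slow topologies}
Our first result answers the question of \cite{Dem} as far as convergence time is concerned. The threshold $a=2$ of the line is valid for every network.

\begin{theorem}[{\bf Fast spreading on every network}]\label{t:general}
Let $a>1$ and set
\begin{equation}\label{e:Phi}
\Phi(k)=\begin{cases}
(\log k)^{3\Delta/2}, & 1<a<2,\\
\exp\big(2.1\sqrt{\log k}\,\big), & a=2,\\
k^{a-2}, & a>2.
\end{cases}
\end{equation}
There is a constant $C=C(a)$ such that the protocol \eqref{e:rank} has the following properties in every metric space $X$ with $n\geq2$ points.
\begin{itemize}
\item[(i)] $\D\leq C\Phi(n)$. With probability at least $1-1/n$, every site knows the rumor of every other site after $C\Phi(n)\log n$ rounds.
\item[(ii)] If $2\leq k\leq n/8$ and $t\geq C\Phi(k)$, then $\E|I_t(x)|\geq k/2$ for every $x\in X$.
\end{itemize}
\end{theorem}

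The bound in (ii) does not depend on the size of the network. The metric plays no role in the proof: the $n$ lists may be arbitrary and unrelated.

On the lattice, fast spreading comes from a recursion \cite{KKD,Bis1}. A set of $k$ informed sites makes long calls, and each recipient then informs $k$ new sites around itself. In a general network the second step fails, since the recipients may all inform the same few sites. Our observation is that such an overlap is itself useful. Contacts are symmetric, so sites whose rumors converge on a common set can in turn be informed from that set. Either the recipients produce many disjoint neighborhoods, or many sites lie close to the neighborhoods already produced. In both cases $k$ informed sites become about $k^{2/a}$, at the cost of tripling the time. This is carried out in Section~\ref{s:general}.

\begin{remark}[{\bf Both directions are needed}]
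Let $X=\{2,4,\dots,2^n\}\subset\R$. The site $2^n$ is last in the list of every other site, so it is called in a given round with probability at most $(n-1)^{1-a}$. If information only passes from the caller to the recipient, at least of order $n^{a-1}$ rounds are needed to inform this site. If it only passes the other way, as many rounds are needed for its rumor to leave. Thus the analysis of \cite{KKD}, which uses pushing alone, has no analogue for general point sets, even on the line.
\end{remark}

\subsection{Euclidean configurations -- sharp exponents}
The tripling of time, in place of the doubling on the lattice, accounts for the factor $3/2$ in \eqref{e:Phi}. Our second result removes this loss for all Euclidean configurations, however irregular.

\begin{theorem}[{\bf Euclidean point sets}]\label{t:euclid}
Let $1<a\leq2$ and $\e>0$, and let $X$ be any finite subset of $\R^d$, equipped with any norm. Then the conclusions of Theorem~\ref{t:general} hold with $C=C(a,d,\e)$ and
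\begin{equation}\label{e:PhiE}
\Phi(k)=\begin{cases}
(\log k)^{\Delta+\e}, & 1<a<2,\\
\exp\big((2\sqrt{\log2}+\e)\sqrt{\log k}\,\big), & a=2.
\end{cases}
\end{equation}
\end{theorem}

The proof, in Section~\ref{s:euclid}, uses a single geometric fact: a point of $\R^d$ is among the $K$ nearest neighbors of at most $5^dK$ other points. This allows us to pay for overlaps only once in every $L$ scales, with $L$ as large as we please.

Our third result shows that \eqref{e:PhiE} and the last line of \eqref{e:Phi} are optimal.

\begin{theorem}[{\bf Matching lower bounds}]\label{t:lower}
Let $a>1$ and $\e>0$. For every sufficiently large power of two $n$, there are a set $X\subset\R$ of $n$ points and $x,y\in X$ such that $\P(\tau(x,y)\leq\Psi)\leq\frac12$, where
\[
\Psi=\begin{cases}
(\log n)^{\Delta-\e}, & 1<a<2,\\
\exp\big((2\sqrt{\log2}-\e)\sqrt{\log n}\,\big), & a=2,\\
2^{-a}n^{a-2}, & a>2.
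\end{cases}
\]
\end{theorem}

The lower bounds use a standard first-moment method, compare \cite{Tra,Bis2,CD}. The main content of the paper lies in the upper bounds.

\subsection{Notation}
Logarithms are natural unless a base is shown. Sizes such as $k$ and $K$ are real numbers, and times are integers. Measures on $X$ are row vectors, $\delta_x$ is the unit mass at $x$, and $\|\cdot\|_q$ is the $\ell^q(X)$ norm. We write $\Poi(\lambda)$ for a Poisson variable of mean $\lambda$. No constant depends on $n$ or on $X$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The protocol: spread kernels and their random metric}\label{s:protocol}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Spread kernels}
We first isolate the properties of \eqref{e:rank} which enter the upper bounds. The row sums of $p$ may be less than one; with the remaining probability a site makes no call.

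\begin{definition}[{\bf Spread kernels}]\label{d:spread}
The kernel $p$ is \emph{$(a,\kappa)$-spread} if for every $K\in[1,n-1]$ there is a stochastic matrix $J_K$ with zero diagonal such that
\begin{equation}\label{e:spread}
J_K(x,y)\leq\frac1K,\qquad p(x,y)\geq\kappa K^{1-a}J_K(x,y),\qquad x,y\in X.
\end{equation}
It has \emph{multiplicity} at most $\gamma$ if these matrices can be chosen so that, in addition,
\begin{equation}\label{e:mult}
\sum_{x}J_K(x,y)\leq\gamma,\qquad y\in X.
\end{equation}
\end{definition}

Taking $K=1$ shows that $\kappa\leq1$. For $K=n-1$ the rows of $J_K$ must be uniform off the diagonal, so
\begin{equation}\label{e:allpairs}
p(x,y)\geq\kappa n^{-a},\qquad x\neq y.
\end{equation}

The multiplicity bound in the next lemma is Stone's cone argument \cite{Sto}.

\begin{lemma}\label{l:rank}
The kernel \eqref{e:rank} is $(a,\kappa)$-spread with $\kappa=2^{1-a}/\zeta(a)$. If $X\subset\R^d$, it has multiplicity at most $5^d$. The same holds after averaging over ties.
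\end{lemma}

\begin{proof}
Put $m=\lceil K\rceil\leq2K$, and let $J_K(x,\cdot)$ be uniform on $\{y:\rk_x(y)\leq m\}$. Since $Z\leq\zeta(a)$, \eqref{e:spread} follows.

Now let $X\subset\R^d$. By volume, a maximal $\frac12$-separated subset of the unit sphere has at most $5^d$ points. The sphere therefore splits into at most $5^d$ pieces, in each of which any two vectors are at distance less than $1$. Fix $y$, and suppose that $x=y+ru$ and $x'=y+r'u'$, with $r\geq r'>0$ and $u,u'$ in the same piece. Then
\[
|x-x'|\leq(r-r')+r'|u-u'|<r=|x-y|.
\]
Among the sites $x$ in one such cone with $\rk_x(y)\leq m$, take one farthest from $y$. All the others precede $y$ in its list, so the cone contains at most $m$ such sites. This gives \eqref{e:mult}. Finally, \eqref{e:spread} and \eqref{e:mult} are preserved when $p$ and $J_K$ are averaged over all ways of breaking ties.
\end{proof}

In the rest of this section and in Sections~\ref{s:general} and~\ref{s:euclid}, $p$ is any $(a,\kappa)$-spread kernel with $a>1$. Constants may depend on $a$ and $\kappa$.

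\subsection{Poisson calls and the first-passage metric}
In the \emph{Poisson model}, the number of calls from $x$ to $y$ in each round is $\Poi(p(x,y))$, independently over ordered pairs and rounds. Let $\tI_t(S)$ be the informed set after $t$ rounds, when the set $S$ is informed initially. The next two lemmas are standard, and their proofs are included in Appendix~\ref{a:compare}. The first is an instance of the comparison principle of McDiarmid \cite{McD} and Kuulasmaa \cite{Kuu}.

\begin{lemma}\label{l:compare}
For all $x,y$ and $t$ we have $\P(y\in I_t(x))\geq\P(y\in\tI_t(x))$.
\end{lemma}

In the Poisson model, $x$ and $y$ are in contact in a given round with probability
\[
q_{xy}=1-e^{-p(x,y)-p(y,x)}.
\]
Give each unordered pair an independent length $\ell(x,y)\in\{1,2,\dots\}$, geometric with success probability $q_{xy}$. Let $\varrho$ be the resulting shortest-path metric on $X$, and set
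\[
B(S,t)=\{z\in X:\varrho(z,s)\leq t\ \text{for some } s\in S\}.
\]
From now on, balls always refer to such a random metric.

\begin{lemma}\label{l:metric}
For every fixed $S\subset X$, the processes $(\tI_t(S))_{t\geq0}$ and $(B(S,t))_{t\geq0}$ have the same law.
\end{lemma}

We will cut time into consecutive windows. By the Markov property and Lemma~\ref{l:metric}, the rounds in any window of length $t$ may be replaced by the map
\begin{equation}\label{e:window}
I\mapsto B(I,t),
\end{equation}
computed in a fresh independent copy of $\varrho$. This does not change the law of the final informed set. We thus have a symmetric metric inside each window, and independence between different windows.

\subsection{Growth times}
For $1\leq k\leq n$ and integers $j\geq1$, define
\begin{equation}\label{e:tj}
t_j(k)=\min\Big\{t:\ \P\big(|\tI_t(x)|<k\big)\leq2^{-j}\ \text{ for all }x\in X\Big\},\qquad T(k)=t_1(k).
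\end{equation}
These times are nondecreasing in $k$ and in $j$. Restarting from $x$ in $j$ consecutive windows gives
\begin{equation}\label{e:boost}
t_j(k)\leq j\,T(k).
\end{equation}
We also need the crude bound
\begin{equation}\label{e:crude}
T(k)\leq Ck^a,\qquad 1\leq k\leq n/8.
\end{equation}
Indeed, a set of fewer than $k$ sites has $J_{2k}(x,\cdot)$-measure at most $\frac12$. As long as fewer than $k$ sites are informed, the source $x$ therefore calls an uninformed site with probability at least $\frac{\kappa}{4}(2k)^{1-a}$ in each round. Markov's inequality gives \eqref{e:crude}.

Both upper bounds reduce to estimates on $T$.

\begin{lemma}\label{l:reduce}
Let $\Phi$ be one of the functions in \eqref{e:Phi} or \eqref{e:PhiE}, and suppose that $T(k)\leq A\Phi(k)$ for $2\leq k\leq n/8$. Then conclusions {\rm(i)} and {\rm(ii)} of Theorem~\ref{t:general} hold, with $C$ depending only on $A$, $\Phi$, $a$ and $\kappa$.
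\end{lemma}

\begin{proof}
Summing Lemma~\ref{l:compare} over $y$ gives $\E|I_t(x)|\geq\E|\tI_t(x)|\geq k/2$ for $t\geq T(k)$. This is (ii).

For (i) we may assume that $n\geq16$, in view of \eqref{e:allpairs}. Put $t=T(n/8)$ and $r=\lceil64\kappa^{-1}n^{a-2}\rceil$, and run the Poisson model in three windows of lengths $t$, $r$ and $t$. Let $U$ be the set informed by $x$ in the first window. Let $U'$ be the set of sites from which a rumor reaches $y$ during the third window. Contacts are symmetric and the rounds are i.i.d., so reversing time shows that $U'$ has the law of $\tI_t(y)$. With probability at least $\frac14$, both sets have at least $n/8$ elements. If they intersect, then $y$ is informed. If not, the number of calls from $U$ to $U'$ in the middle window is Poisson with mean at least $1$, by \eqref{e:allpairs}. Together with Lemma~\ref{l:compare}, this gives
\[
\P\big(\tau(x,y)\leq2t+r\big)\geq\tfrac18,\qquad 2t+r\leq C\Phi(n).
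\]
Restarting, we obtain $\P(\tau(x,y)>j(2t+r))\leq(7/8)^j$. This bounds $\D$, and a union bound over all pairs gives the second assertion of (i).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Every network is fast}\label{s:general}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Passing from one scale to the next}
The following estimate replaces the assumption of regular volume growth. Its proof is a random version of the packing argument which bounds the diameter of a graph in terms of its minimum degree \cite{EPPT}.

\begin{proposition}[{\bf One scale}]\label{p:one}
Let $C_0=12\cdot4^{a-1}/\kappa$. Suppose that $1\leq k_1,k_2\leq K\leq n/8$, and let $j,r\geq1$ be integers with
\begin{equation}\label{e:onecond}
r\,k_1k_2\geq C_0\,j\,K^a.
\end{equation}
Then
\begin{equation}\label{e:one}
t_j(K)\leq t_{j+2}(k_1)+2\,t_{j+4}(k_2)+r.
\end{equation}
\end{proposition}

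\begin{proof}
Put $t=t_{j+4}(k_2)$. We start the Poisson model from a site $x$, and use three windows of lengths $t_{j+2}(k_1)$, $r$ and $2t$.

\step{1}{long calls} Let $U$ be the informed set after the first window. Outside an event of probability $2^{-j-2}$, we have $|U|\geq k_1$. Condition on such a set $U$, and define
\[
\mu=\frac1{|U|}\sum_{z\in U}J_{4K}(z,\cdot),\qquad \lambda=\kappa\,r\,k_1(4K)^{1-a}.
\]
Then $\mu$ is a probability measure with atoms at most $1/(4K)$. By \eqref{e:spread}, the recipients of the calls made by $U$ in the second window form a Poisson process of intensity at least $\lambda\mu$. After thinning, we obtain informed sites $y_1,\dots,y_N$, where the $y_i$ are i.i.d.\ with law $\mu$ and $N=\Poi(\lambda)$ is independent of them. Write $S_i=\{y_1,\dots,y_i\}$.

\step{2}{good recipients} Realize the third window as in \eqref{e:window}, with a metric $\varrho$ independent of everything above. The final informed set contains $B(S_N,2t)$. Call a site $y$ \emph{good} if $|B(y,t)|\geq k_2$. By the choice of $t$, each site fails to be good with probability at most $2^{-j-4}$. Markov's inequality shows that, outside an event of probability $2^{-j-2}$,
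\begin{equation}\label{e:good}
\mu\{y: y\text{ is not good}\}\leq\tfrac14.
\end{equation}
Condition on a metric $\varrho$ satisfying \eqref{e:good}.

\step{3}{overlap or disjointness} Reveal the $y_i$ one at a time. Call the index $i$ a \emph{success} if one of the following holds:
\begin{itemize}
\item[(a)] $|B(S_{i-1},2t)|\geq K$;
\item[(b)] $y_i$ is good and $y_i\notin B(S_{i-1},2t)$.
\end{itemize}
If (a) fails, then $\mu(B(S_{i-1},2t))\leq\frac14$. By \eqref{e:good}, each index is therefore a success with conditional probability at least $\frac12$. Hence the number of successes among the first $N$ indices stochastically dominates $\Poi(\lambda/2)$.

Suppose that $|B(S_N,2t)|<K$. Then every success is of type (b), so the corresponding balls $B(y_i,t)$ are pairwise disjoint. Each has at least $k_2$ elements and lies in $B(S_N,2t)$. There are thus fewer than $K/k_2$ successes. Since $\E e^{-\Poi(\lambda/2)}\leq e^{-\lambda/4}$, this has probability at most $\exp(K/k_2-\lambda/4)$. By \eqref{e:onecond},
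\[
\lambda\geq\frac{12jK}{k_2}\geq4\Big(\frac K{k_2}+j+1\Big),
\]
so the last probability is at most $2^{-j-1}$. The three exceptional probabilities add up to $2^{-j}$, which proves \eqref{e:one}.
\end{proof}

In particular, take $j=1$ and $k_1=k_2=K/M$. By \eqref{e:boost},
\begin{equation}\label{e:13}
T(K)\leq13\,T(K/M)+\lceil C_0M^2K^{a-2}\rceil,\qquad 1\leq M\leq K\leq n/8.
\end{equation}

\subsection{The three regimes}
For $a\leq 2$ the factor $13$ in \eqref{e:13} is too wasteful. We therefore iterate \eqref{e:one} over $L$ scales, and use \eqref{e:boost} only at the end. The resulting recursions are solved in Appendix~\ref{a:rec}.

\begin{proof}[{\bf Proof of Theorem~\ref{t:general}}]
By Lemmas~\ref{l:rank} and~\ref{l:reduce}, it suffices to show that $T(k)\leq A\Phi(k)$ for $2\leq k\leq n/8$.

\medskip\noindent
{\bf Case $1<a<2$}. Let $\sigma=3\Delta/2>1$, and set
\[
\theta=2^{-1/(\sigma-1)},\qquad u=\frac a{1+\theta},\qquad w=\theta u.
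\]
Then $u+w=a$ and $2\theta^\sigma=\theta$. Using $1+\theta>2\sqrt\theta$ and $(a/2)^\Delta=\frac12$, we find
\begin{equation}\label{e:uw}
u^\sigma+2w^\sigma=a^\sigma(1+\theta)^{1-\sigma}<2^{3/2}(a/2)^\sigma=1.
\end{equation}
Increasing $u$ slightly, we may assume that $u+w>a$ and $\vartheta:=u^\sigma+2w^\sigma<1$. In particular, $u,w\in(0,1)$. Fix $L$ with $(4L+1)\vartheta^L\leq\frac12$.

For all large $K$ and all $j\leq4L+1$, condition \eqref{e:onecond} holds with $k_1=K^u$, $k_2=K^w$ and $r=1$. Thus
\[
t_j(K)\leq t_{j+4}(K^u)+2\,t_{j+4}(K^w)+1.
\]
We iterate this $L$ times, starting from $j=1$, and then apply \eqref{e:boost}. For all large $K\leq n/8$ we obtain
\[
T(K)\leq(4L+1)\sum_{i=0}^L\binom Li2^i\,T\big(K^{u^{L-i}w^i}\big)+3^L.
\]
Since $\sum_i\binom Li2^i(u^{L-i}w^i)^\sigma=\vartheta^L$, Lemma~\ref{l:rec}(a) gives $T(k)\leq A(\log k)^\sigma$.

\medskip\noindent
{\bf Case $a=2$}. With $k_1=k_2=K/M$, Proposition~\ref{p:one} gives
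\[
t_j(K)\leq3\,t_{j+4}(K/M)+\lceil C_0jM^2\rceil.
\]
Iterating $L$ times and applying \eqref{e:boost}, we obtain
\[
T(K)\leq5L\,3^L\,T(K/M^L)+C_LM^2,\qquad 1\leq M^L\leq K\leq n/8.
\]
Lemma~\ref{l:rec}(b) applies with $b=3$, and $2\sqrt{\log3}<2.1$.

\medskip\noindent
{\bf Case $a>2$}. Choose $M$ with $M^{a-2}=26$. By \eqref{e:crude}, the bound $T(k)\leq Ak^{a-2}$ holds for $1\leq k\leq M$ if $A$ is large. If $K\geq M$ and the bound holds at $K/M$, then \eqref{e:13} gives
\[
T(K)\leq\tfrac12AK^{a-2}+(C_0M^2+1)K^{a-2}.
\]
The induction closes once $A\geq2(C_0M^2+1)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sharp exponents under bounded multiplicity}\label{s:euclid}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $1<a\leq2$, and $p$ has multiplicity at most $\gamma$. We show that $L$ scales can be crossed at a cost of order $L2^L$, in place of $L3^L$. To do so, we spread a unit mass over the informed sites and show that its $\ell^2$ norm becomes small. Overlaps at the lowest scale are handled by packing. At the higher scales they are controlled by \eqref{e:mult}.

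\begin{proposition}[{\bf Many scales}]\label{p:many}
For every $L\geq1$ there is a constant $C_L=C(L,a,\kappa,\gamma)\geq 1$ with the following property. Let $1\leq k_0\leq\dots\leq k_L\leq n/8$, and let $r\geq1$ be an integer, such that
\begin{equation}\label{e:manycond}
k_i\geq C_Lk_{i-1},\qquad k_i^a\leq r\,k_{i-1}^2,\qquad 1\leq i\leq L.
\end{equation}
Then
\begin{equation}\label{e:many}
T(k_L)\leq400L\,2^L\,T(k_0)+C_Lr.
\end{equation}
\end{proposition}

\begin{proof}
We split the proof into four steps.

\step{1}{a symmetric kernel at the lowest scale} Put $t=t_{L+6}(k_0)$, so that $t\leq7L\,T(k_0)$. Given the metric $\varrho$, call $y$ good if $|B(y,t)|\geq k_0$. By a fixed rule, choose a maximal family of pairwise disjoint balls $B(v,t)$ with good centers. By maximality, every good site is within distance $2t$ of one of these centers. Assign the sites of $B(v,t)$ to $v$, and assign each remaining good site to a center within distance $2t$. We obtain disjoint \emph{cells} which cover all good sites. Each cell has at least $k_0$ elements and $\varrho$-diameter at most $4t$.

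Let $W_0(y,z)=1/|Q|$ if $y$ and $z$ lie in the same cell $Q$, and $W_0(y,z)=0$ otherwise. This random matrix is an orthogonal projection in $\ell^2(X)$. For all $y\in X$ and all vectors $\nu$,
\begin{equation}\label{e:W0}
\|\nu W_0\|_2\leq\|\nu\|_2,\qquad\|\delta_yW_0\|_2^2\leq\frac1{k_0},\qquad\|\delta_yW_0\|_1\leq1,
\end{equation}
and $\E\|\delta_yW_0\|_1\geq1-2^{-L-6}$. If $\nu\geq0$ is supported on informed sites, then $\nu W_0$ is supported on sites which are informed after a window \eqref{e:window} of length $4t$.

\step{2}{composition of the windows} Write $J_i=J_{k_i}$ and $\lambda_i=\kappa rk_i^{1-a}$. By \eqref{e:spread}, the calls made in a window of $r$ rounds can be thinned so that the numbers of calls from $z$ to $y$ are independent variables $N_i(z,y)=\Poi(\lambda_iJ_i(z,y))$. Set $\tJ_i=N_i/\lambda_i$, so that $\E\tJ_i=J_i$. Define the laws of $W_1,\dots,W_L$ recursively by
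\[
W_i=W_{i-1}\,\tJ_i\,W_{i-1}',
\]
where the three factors are independent and $W_{i-1}'$ is a copy of $W_{i-1}$.

The matrix $W_L$ is a product of $2^L$ factors of type $W_0$ and $2^L-1$ factors of type $\tJ_i$. Realize these factors in consecutive windows. Then every site in the support of $\delta_xW_L$ is informed by $x$ within
\begin{equation}\label{e:duration}
2^L(4t+r)\leq28L\,2^L\,T(k_0)+2^Lr
\end{equation}
rounds. Since each $J_i$ is stochastic, independence also gives
\begin{equation}\label{e:mean}
\E\|\delta_xW_L\|_1\geq\big(1-2^{-L-6}\big)^{2^L}\geq1-\tfrac1{64}.
\end{equation}

\step{3}{second moments} Define
\[
V_i=\max_x\E\|\delta_xW_i\|_1^2,\qquad G_i=\max_x\E\|\delta_xW_i\|_2^2,\qquad R_i=\sup_{\nu\geq0,\ \|\nu\|_2=1}\E\|\nu W_i\|_2^2.
\]
Let $\nu\geq0$ be deterministic. The coordinates of $\nu\tJ_i$ are independent, and their variances add up to $\|\nu\|_2^2/\lambda_i$. Condition on $W'=W_{i-1}'$, and note that $\|\cdot\|_1$ is linear on nonnegative vectors. Separating mean and variance, we obtain
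\begin{equation}\label{e:var}
\E\|\nu\tJ_iW'\|_q^2\leq\E\|\nu J_iW'\|_q^2+\frac{\|\nu\|_2^2}{\lambda_i}\max_y\E\|\delta_yW'\|_q^2,\qquad q=1,2.
\end{equation}
For $q=1$, the first term on the right is at most $V_{i-1}\|\nu\|_1^2$, by Minkowski's inequality. For $q=2$ it is at most $R_{i-1}\|\nu J_i\|_2^2$, and we have two bounds on the last factor:
\[
\|\nu J_i\|_2^2\leq\|\nu J_i\|_\infty\|\nu J_i\|_1\leq\frac{\|\nu\|_1^2}{k_i},\qquad\qquad\|\nu J_i\|_2^2\leq\gamma\|\nu\|_2^2.
\]
The second follows from the Cauchy--Schwarz inequality and \eqref{e:mult}.

Now condition on $W_{i-1}$. Apply \eqref{e:var} with $\nu=\delta_xW_{i-1}$ to estimate $V_i$ and $G_i$, and with $\nu=\nu_0W_{i-1}$ to estimate $R_i$. This yields
\[
V_i\leq V_{i-1}\Big(V_{i-1}+\frac{G_{i-1}}{\lambda_i}\Big),\quad
G_i\leq\frac{R_{i-1}V_{i-1}}{k_i}+\frac{G_{i-1}^2}{\lambda_i},\quad
R_i\leq R_{i-1}\Big(\gamma R_{i-1}+\frac{G_{i-1}}{\lambda_i}\Big).
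\]
Set $g_i=k_iG_i$ and $M=\min_ik_i/k_{i-1}\geq1$. The second condition in \eqref{e:manycond} says that $1/\lambda_i\leq k_{i-1}^2/(\kappa k_i)$. Therefore
\begin{equation}\label{e:system}
\begin{split}
V_i&\leq V_{i-1}\Big(V_{i-1}+\frac{g_{i-1}}{\kappa M}\Big),\\
g_i&\leq R_{i-1}V_{i-1}+\frac{g_{i-1}^2}{\kappa},\\
R_i&\leq R_{i-1}\Big(\gamma R_{i-1}+\frac{g_{i-1}}{\kappa M}\Big).
\end{split}
\end{equation}
By \eqref{e:W0} we have $V_0,g_0,R_0\leq1$. Hence $V_i$, $g_i$ and $R_i$, for $i\leq L$, are all bounded by a constant $H=H(L,\kappa,\gamma)\geq1$ which does not depend on $M$. The first line of \eqref{e:system} then shows that there is $M_L\geq16H$ such that
\begin{equation}\label{e:VG}
V_L\leq1+\tfrac1{32},\qquad G_L\leq\frac H{k_L},\qquad\text{whenever }M\geq M_L.
\end{equation}
We will take $C_L\geq M_L$, so that \eqref{e:VG} holds.

\step{4}{size of the support} Let $\xi=\delta_xW_L$. By \eqref{e:mean} and \eqref{e:VG}, we have $\E(\|\xi\|_1-1)^2\leq\frac1{16}$. Consequently,
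\[
\P\big(\|\xi\|_1<\tfrac12\big)\leq\tfrac14,\qquad\P\big(\|\xi\|_2^2>4H/k_L\big)\leq\tfrac14.
\]
With probability at least $\frac12$, the support of $\xi$ therefore has at least
\[
\frac{\|\xi\|_1^2}{\|\xi\|_2^2}\geq\frac{k_L}{16H}\geq\frac{k_L}{M_L}
\]
elements. Thus $T(k_L/M_L)$ is bounded by the right-hand side of \eqref{e:duration}. Finally, apply \eqref{e:13} with $K=k_L$ and $M=M_L$. Since $a\leq2$,
\[
T(k_L)\leq364L\,2^L\,T(k_0)+13\cdot2^Lr+C_0M_L^2+1.
\]
This gives \eqref{e:many} for a sufficiently large $C_L$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{t:euclid}}]
By Lemma~\ref{l:rank}, Proposition~\ref{p:many} applies with $\gamma=5^d$. By Lemma~\ref{l:reduce}, it again suffices to bound $T$.

Let $1<a<2$ and $\sigma=\Delta+\e$, so that $2(a/2)^\sigma<1$. Fix $L$ with
\[
400L\,2^L(a/2)^{L\sigma}\leq\tfrac12.
\]
Take $k_L=K$, $k_{i-1}=k_i^{a/2}$ and $r=1$. For large $K$, condition \eqref{e:manycond} holds, and hence
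\[
T(K)\leq400L\,2^L\,T\big(K^{(a/2)^L}\big)+C_L.
\]
Lemma~\ref{l:rec}(a) gives $T(k)\leq A(\log k)^\sigma$.

Let $a=2$. For $M\geq C_L$ and $M^L\leq K\leq n/8$, take $k_i=K/M^{L-i}$ and $r=\lceil M^2\rceil$. Then
\[
T(K)\leq400L\,2^L\,T(K/M^L)+2C_LM^2,
\]
and Lemma~\ref{l:rec}(b) applies with $b=2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lower bounds on a Cantor set}\label{s:lower}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We return to the original protocol \eqref{e:rank}, with one call per site in each round.

\begin{proof}[{\bf Proof of Theorem~\ref{t:lower}}]
Let $n=2^h$ and
\[
X=\Big\{\sum_{i=1}^h\omega_i4^i:\ \omega_i\in\{0,1\}\Big\}.
\]
For $x\neq y$, let $i(x,y)$ be the highest index at which their digits differ, and put $i(x,x)=0$. If $i(x,y)=i\geq1$, then $\frac23\,4^i<|x-y|<\frac43\,4^i$. Hence $x$ lists the other sites in order of increasing $i(x,\cdot)$. There are $2^{i-1}$ sites $y$ with $i(x,y)=i$, and each has rank at least $2^{i-1}$. Since $Z\geq1$,
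\begin{equation}\label{e:pup}
p(x,y)\leq2^{-a(i(x,y)-1)}.
\end{equation}
We will choose $x$ and $y$ with $i(x,y)=h$, that is, in opposite halves of $X$.

\step{1}{the case $a>2$} By \eqref{e:pup}, the expected number of calls between the two halves in one round is at most $2^{a-1}n^{2-a}$. Thus $\P(\tau(x,y)\leq t)\leq2^{a-1}n^{2-a}t$, which proves the claim.

\step{2}{a convolution inequality} Let
\[
m(t)=\max_x\E|I_t(x)|,\qquad F(t)=\sum_{s=1}^tm(s-1)\,m(t-s).
\]
Consider any two sites $x\neq y$, and put $i=i(x,y)$. A chain of contacts from $x$ to $y$ must leave the set $\{z:i(x,z)<i\}$. So if $\tau(x,y)\leq t$, there are a round $s\leq t$ and sites $z,z'$ with $i(z,z')\geq i$ such that
\begin{itemize}
\item[--] $z\in I_{s-1}(x)$;
\item[--] $z$ and $z'$ are in contact in round $s$;
\item[--] a rumor passes from $z'$ to $y$ during the rounds $s+1,\dots,t$.
\end{itemize}
These three events involve disjoint sets of rounds, so they are independent. The second has probability at most $2^{1+a-ai}$. By time reversal, the probabilities of the third add up over $z'$ to at most $m(t-s)$. Therefore
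\begin{equation}\label{e:two}
\P(\tau(x,y)\leq t)\leq2^{1+a-ai}F(t).
\end{equation}
Sum over $y$, and split the sum where $2^{ai}$ exceeds $F(t)\geq 1$. We obtain $m(0)=1$ and
\begin{equation}\label{e:conv}
m(t)\leq1+\sum_{i\geq1}2^{i-1}\min\big\{1,\,2^{1+a-ai}F(t)\big\}\leq CF(t)^{1/a},\qquad t\geq1,
\end{equation}
with $C=C(a)$.

\step{3}{the case $1<a<2$} Fix $\eta\in(1/\Delta,1)$, so that $c:=2^{1-\eta}/a<1$. Choose $\beta>0$ such that $\log(Ct^{1/a})\leq\beta(1-c)t^\eta$ for all $t\geq1$. We claim that $m(t)\leq\exp(\beta t^\eta)$. If this holds before time $t$, then concavity of $s\mapsto s^\eta$ gives
\[
F(t)\leq t\exp(\beta\,2^{1-\eta}t^\eta),
\]
and \eqref{e:conv} yields the claim at time $t$. For $i(x,y)=h$, \eqref{e:two} now reads
\[
\P(\tau(x,y)\leq t)\leq2^{1+a}n^{-a}\,t\exp(a\beta t^\eta).
\]
This tends to zero for $t\leq(\log n)^{\Delta-\e}$, provided that $\eta$ is close enough to $1/\Delta$.

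\step{4}{the case $a=2$} Fix $\beta>1/(4\log2)$. Since
\[
\log^2(t+3)-\log^2(t/2+3)=(2\log2+o(1))\log t,
\]
there is $t_0$ such that
\[
Ct^{1/2}\exp\big(\beta\log^2(t/2+3)\big)\leq\exp\big(\beta\log^2(t+3)\big),\qquad t\geq t_0.
\]
We claim that $m(t)\leq A\exp(\beta\log^2(t+3))$ for some $A$ independent of $n$. For $t<t_0$ this follows from \eqref{e:conv}, by taking $A$ large. For $t\geq t_0$ we argue by induction. The function $\log^2s$ is concave on $[3,\infty)$, so
\[
F(t)\leq A^2\,t\exp\big(2\beta\log^2(t/2+3)\big),
\]
and \eqref{e:conv} closes the induction. For $i(x,y)=h$ and $t\leq\exp(b\sqrt{\log n})$, \eqref{e:two} gives
\[
\P(\tau(x,y)\leq t)\leq n^{-2+2\beta b^2+o(1)}.
\]
If $0<b<2\sqrt{\log2}$, we can choose $\beta$ with $\beta b^2<1$. This completes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Further extensions and discussion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

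The upper bounds used only Definition~\ref{d:spread}. We record them in this generality.

\begin{theorem}\label{t:spread}
Theorem~\ref{t:general} holds for every $(a,\kappa)$-spread kernel, with $C=C(a,\kappa)$. Theorem~\ref{t:euclid} holds for every $(a,\kappa)$-spread kernel of multiplicity at most $\gamma$, with $C=C(a,\kappa,\gamma,\e)$.
\end{theorem}

Condition \eqref{e:spread} concerns each row of $p$ separately. It is thus a criterion for fast spreading which every site can check on its own. It also survives the independent loss of each call with a fixed probability less than one, since this only changes $\kappa$.

On a finite vertex-transitive graph, the matrices $J_K$ of Lemma~\ref{l:rank} become symmetric after averaging over ties. So the bounds \eqref{e:PhiE} hold on all such graphs, whatever their volume growth.

\begin{remark}[{\bf First-passage percolation}]
Give each pair $\{x,y\}$ an independent exponential length of rate $p(x,y)+p(y,x)$. Rounding these lengths up produces the metric $\varrho$. Our upper bounds were proved for the Poisson model, so they also bound the distances in this long-range first-passage percolation. Equivalently, they hold for asynchronous push--pull gossip.
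\end{remark}

\begin{remark}[{\bf The exponent for general networks}]
By \eqref{e:uw}, the exponent $3\Delta/2$ in Theorem~\ref{t:general} may be replaced by any $\sigma>1$ such that
\[
a^\sigma<\big(1+2^{-1/(\sigma-1)}\big)^{\sigma-1}.
\]
In particular, it can be taken arbitrarily close to $1$ as $a\downarrow1$.
\end{remark}

Some questions remain open. For general metric spaces and $1<a<2$, we have located the worst-case exponent between $\Delta$ and $3\Delta/2$, but we have not determined it. We do not know whether the extra factor $\log n$ in the time to inform all sites can be removed for $a\leq2$. Finally, we have not addressed the traffic on individual links, which is the other performance measure in \cite{Dem}.

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Comparison with the first-passage metric}\label{a:compare}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

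\begin{proof}[{\bf Proof of Lemma~\ref{l:compare}}]
We pass from the Poisson model to the original one by changing the calls of one site $z$ in one round $s\leq t$ at a time. Condition on all other calls. If they already carry the rumor from $x$ to $y$, nothing changes.

Otherwise, recall that a chain of contacts uses at most one call in each round. Hence the rumor reaches $y$ if and only if, in round $s$, the site $z$ calls some member of a set $Y$ determined by the other calls. Put $\pi=\sum_{y'\in Y}p(z,y')$. This event has probability $1-e^{-\pi}$ for Poisson calls, and probability $\pi\geq1-e^{-\pi}$ for a single call.
\end{proof}

\begin{proof}[{\bf Proof of Lemma~\ref{l:metric}}]
Write $B_t=B(S,t)$. A site $y\notin B_t$ belongs to $B_{t+1}$ if and only if
\[
\ell(x,y)=t+1-\varrho(x,S)\qquad\text{for some }x\in B_t.
\]
The history $B_0,\dots,B_t$ determines $\varrho(x,S)$ for $x\in B_t$. For the pairs with $x\in B_t$ and $y\notin B_t$, it only imposes the constraints $\ell(x,y)>t-\varrho(x,S)$. Geometric variables have no memory. So, given the history, the displayed equalities occur independently, with probabilities $q_{xy}$. This is the transition rule of $\tI_t(S)$.
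\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two recursions}\label{a:rec}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{lemma}\label{l:rec}
Let $T$ be the growth time \eqref{e:tj} of an $(a,\kappa)$-spread kernel. In both statements below, $A$ depends only on $a$, $\kappa$ and the constants named in the statement.
\begin{itemize}
\item[(a)] Let $\sigma>0$, and let finitely many numbers $c_i\geq0$ and $\theta_i\in(0,1)$ satisfy $\sum_ic_i\theta_i^\sigma\leq\frac12$. Suppose that
\[
T(K)\leq\sum_ic_i\,T(K^{\theta_i})+C',\qquad K_1\leq K\leq n/8.
\]
Then $T(k)\leq A(\log k)^\sigma$ for $2\leq k\leq n/8$.
\item[(b)] Let $b>1$ and $\beta>2\sqrt{\log b}$. Suppose that for every $L\geq1$ there is $C_L\geq1$ such that
\[
T(K)\leq400L\,b^L\,T(K/M^L)+C_LM^2
\]
whenever $M\geq C_L$ and $M^L\leq K\leq n/8$. Then $T(k)\leq A\exp(\beta\sqrt{\log k})$ for $1\leq k\leq n/8$.
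\end{itemize}
\end{lemma}

\begin{proof}
(a) Enlarge $K_1$ so that $K_1^{\theta_i}\geq2$ for all $i$. By \eqref{e:crude}, we can choose $A$ such that the claim holds for $k\leq K_1$ and $A(\log K_1)^\sigma\geq2C'$. Let $\theta=\max_i\theta_i<1$. If $K\geq K_1$ and the claim holds on $[2,K^\theta]$, then
\[
T(K)\leq\tfrac12A(\log K)^\sigma+C'\leq A(\log K)^\sigma.
\]
The claim follows by induction.

(b) Since $be^{-\beta^2/4}<1$, we can fix $L$ with $400L(be^{-\beta^2/4})^L\leq\frac12$. Given $K$, put $M=\exp(\frac\beta2\sqrt{\log K})$. There is $K_1$ such that $M\geq\max\{C_L,2\}$ and $M^L\leq K$ for all $K\geq K_1$. By concavity of the square root,
\[
\sqrt{\log(K/M^L)}\leq\sqrt{\log K}-\frac{L\beta}4.
\]
Using \eqref{e:crude}, choose $A\geq2C_L$ such that the claim holds for $k\leq K_1$. If $K\geq K_1$ and the claim holds on $[1,K/2]$, then
\[
T(K)\leq\big(\tfrac12A+C_L\big)e^{\beta\sqrt{\log K}}\leq Ae^{\beta\sqrt{\log K}}.
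\]
The claim again follows by induction.
\end{proof}

\end{document}
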